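\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{que}[prop]{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Exponential weights and completeness of Gabor systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the von Neumann dimension of the space spanned by a lattice Gabor system does not increase when the window is multiplied by an exponential function. We deduce that a Gaussian times a rational function or an exponential sum generates a complete Gabor system on every lattice of covolume at most one. This answers a question of Gr\"ochenig, Haimi and Romero, who had settled the case of rational rectangular lattices. The same conclusion holds for every square integrable window with one regular tail of Gaussian or faster decay, whatever its values elsewhere. We also determine all lattices on which the standard bump function generates a complete system.
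\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper solves the completeness problem for lattice Gabor systems for a class of windows that is specified by their behaviour at one end of the real line. No arithmetic condition is imposed on the covolume of the lattice. We begin with the setting.

For $z=(x,\omega)\in\R^2$ the \emph{time-frequency shift} $\pi(z)$ is the unitary operator on $L^2(\R)$ given by
$$\pi(z)f(t)=e^{2\pi i\omega(t-x/2)}f(t-x)\ .$$
A window $g\in L^2(\R)$ and a lattice $\La\subset\R^2$ define the \emph{Gabor system}
$$\cG(g,\La)=\{\pi(\la)g \mid \la\in\La\}\ ,$$
which is \emph{complete} if its linear span is dense. By the density theorem, completeness forces the covolume $|\La|$ to be at most $1$, see \cite{Ri1,DLL,Be}. The problem is to decide for which windows the converse holds.

For the Gaussian the question goes back to von Neumann, and the converse was proved by Perelomov \cite{Pe} and by Bargmann, Butera, Girardello and Klauder \cite{BBGK}. Their proofs use that the correlations with a Gaussian are the values of an entire function.

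Gr\"ochenig, Haimi and Romero considered windows of the form
\begin{equation}\label{GHRwindow}
g(x)=R(x)e^{-\gamma x^2},\qquad \gamma>0\ ,
\end{equation}
where $R\neq0$ is a rational function without real poles or a finite sum of complex exponentials. They proved that $\cG(g,\alpha\Z\times\beta\Z)$ is complete if $\alpha\beta\le1$ is \emph{rational} \cite[Theorem 1.1]{GHR}. For such lattices the Zak transform turns the problem into the non-vanishing of finite determinants, which they compare with the determinants of the Gaussian at infinity. For irrational $\alpha\beta$ there is no such reduction, and they asked whether the theorem remains true \cite[\S 1]{GHR}.

Some special cases now follow from work on the stronger frame property. Faulhuber and Petersen determined the rectangular frame set of the first Hermite function \cite{FP}, and polynomial factors $R$ are studied further in \cite{LST,Le}. We claim nothing new for polynomial $R$. Totally positive windows on rectangular lattices are treated in \cite{DGLST}. The question of \cite{GHR} cannot be answered through frames in general: the window $\sin(\pi x/\alpha)e^{-\pi x^2}$ is of the form \eqref{GHRwindow} and vanishes on $\alpha\Z$, so it generates no frame on $\alpha\Z\times\beta\Z$ for any $\beta$.

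\medskip

Our main results are the following. The windows \eqref{GHRwindow} generate complete systems on \emph{every} lattice with $|\La|\le1$, rectangular or not (Theorem \ref{GHR}). This answers the question affirmatively. Moreover the algebraic form of the window is not what matters. Suppose for instance that $g\in L^2(\R)$ and
$$g=e^{-V}\ \text{ on some half-line } [x_0,\infty)\ ,\qquad V''(x)\to c\ \text{ as } x\to\infty\ ,\qquad \re c>0\ .$$
Then $\cG(g,\La)$ is complete whenever $|\La|\le1$, however $g$ is defined to the left of $x_0$. Theorem \ref{tail} also covers faster tails on all lattices, and slower or compactly supported tails on lattices that miss one of the coordinate axes.

The strategy is as follows. The operators $\pi(\la)$ form a projective representation of $\La$, so the closed span of $\cG(g,\La)$ is a module over a twisted group von Neumann algebra. It has a dimension $d(g,\La)$, and completeness means that $d(g,\La)=|\La|$ (\S\ref{dimension}). This point of view is due to Rieffel \cite{Ri1}, see also \cite{DLL,Be,Li}.

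We show that $d$ is lower semicontinuous and obeys a maximum principle along holomorphic families of windows (\S\ref{maximum}). The tool is the subharmonicity of regularized Fuglede--Kadison determinants, which goes back to Brown \cite{Br}, see also \cite{HS}. Modulations do not change $d$. Continuing them to complex frequencies, in the spirit of Thomas's complex quasi-momenta \cite{Th}, we obtain
$$d(e^{\zeta x}g,\La)\le d(g,\La)$$
for every $\zeta\in\C$ such that $e^{\zeta x}g$ is square integrable.

An exponential weight moves the mass of $g$ into its tail. For a regular tail the weighted windows converge after rescaling to a Gaussian, as was observed for probability densities by Balkema, Kl\"uppelberg and Resnick \cite{BKR}. Semicontinuity then transfers completeness from the Gaussian to $g$ (\S\ref{tails}). The applications are collected in \S\ref{applications}. Tail behaviour has been used for the different problem of finite linear independence by Bownik and Speegle \cite{BS}.

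Finally we check that decay alone is not enough. On every lattice whose density is not an integer there are windows with exponential decay in time and frequency that generate an incomplete system (\S\ref{decay}). Two cases remain open, namely tails slower than Gaussian on rectangular lattices and purely exponential tails. They are formulated at the end.

\section{Multipliers, the dimension of a Gabor system}\label{dimension}

The time-frequency shifts satisfy $\pi(z)^*=\pi(-z)$ and
$$\pi(z)\pi(z')=\sigma(z,z')\pi(z+z')\ ,\qquad \sigma(z,z')=e^{\pi i(\omega x'-\omega'x)}\ .$$
Fix a lattice $\La\subset\R^2$. Let $(e_\mu)_{\mu\in\La}$ be the standard basis of $\ell^2(\La)$ and put $u_\la e_\mu=\sigma(\la,\mu)e_{\la+\mu}$. The unitaries $u_\la$ generate the twisted group von Neumann algebra $\cN=\cN(\La,\sigma)$. The functional $\tau(a)=\langle ae_0,e_0\rangle$ is a faithful normal tracial state on $\cN$ and also on the commutant $\cN'$. We identify $\ell^2(\La)$ with $L^2(\cN,\tau)$, so that $e_0=1$ and $\cN'$ consists of the right multiplications.

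A Hilbert $\cN$-module is a Hilbert space with a normal representation of $\cN$. We use two standard properties of its Murray--von Neumann dimension, cf.\ \cite[Chapter 1]{Lu}.
\begin{itemize}
\item A proper closed submodule of a module of finite dimension has strictly smaller dimension.
\item If $T\colon H\to H'$ is bounded and $\cN$-linear, then $\dim\overline{TH}\le\dim H$.
\end{itemize}
The following is well known \cite{Ri1,Be}. We recall the proof.

\begin{lem}\label{coupling}
The assignment $u_\la\mapsto\pi(\la)$ makes $L^2(\R)$ a Hilbert $\cN$-module of dimension $|\La|$.
\end{lem}

\begin{proof}
Let $\mathcal F$ be a fundamental domain of $\La$ and $\varphi\in L^2(\R)$ a unit vector. By the orthogonality relations for the short-time Fourier transform, the map
$$J\colon L^2(\R)\to\ell^2(\La)\otimes L^2(\mathcal F)\ ,\qquad (Jf)(\mu,z)=\langle f,\pi(\mu)\pi(z)\varphi\rangle$$
is an isometry. It intertwines $\pi(\la)$ with $u_\la\otimes1$. If $(f_n)$ is an orthonormal basis of $L^2(\R)$, then the dimension of the image of $J$ equals
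$$\sum_n\int_{\mathcal F}|(Jf_n)(0,z)|^2\,dz=\int_{\mathcal F}\|\pi(z)\varphi\|^2\,dz=|\La|\ .\qedhere$$
\end{proof}

\subsection{The dimension function}

For $g\in L^2(\R)$ the closed span $H_g$ of $\cG(g,\La)$ is a submodule. We set
$$d(g,\La):=\dim H_g\ ,$$
and write $d(g)$ when the lattice is fixed.

There is a unique positive $\rho_g\in L^1(\cN,\tau)$ with $\langle ag,g\rangle=\tau(a\rho_g)$ for all $a\in\cN$. In particular $\tau(\rho_g)=\|g\|^2$. The map $ag\mapsto a\rho_g^{1/2}$ identifies $H_g$ with $L^2(\cN,\tau)s$, where $s$ is the support projection of $\rho_g$. Hence
\begin{equation}\label{support}
d(g,\La)=\tau\bigl(\one_{(0,\infty)}(\rho_g)\bigr)\le\min(1,|\La|)\ .
\end{equation}

We call $g$ \emph{bounded} if $\rho_g$ is a bounded operator. This holds if and only if $a\mapsto ag$ extends to a bounded $\cN$-linear map
$$T_g\colon\ell^2(\La)\to L^2(\R)\ ,\qquad T_ge_\la=\pi(\la)g\ .$$
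Thus the bounded vectors form a linear subspace, on which $T_g$ depends linearly on $g$. The operator $T_g^*T_g\in\cN'$ is the Gram matrix of $\cG(g,\La)$, and it equals right multiplication by $\rho_g$.

For arbitrary $g$ put $p_n=\one_{[0,n]}(\rho_g)\in\cN$. Then
\begin{equation}\label{truncation}
\rho_{p_ng}=p_n\rho_g\ ,\qquad \|g-p_ng\|^2=\tau((1-p_n)\rho_g)\to0\ ,
\end{equation}
so the bounded vectors are dense.

\begin{definition}
The window $g$ is \emph{maximal for} $\La$ if $d(g,\La)=\min(1,|\La|)$.
\end{definition}

If $|\La|\le1$, then by Lemma \ref{coupling} the window $g$ is maximal if and only if $\cG(g,\La)$ is complete. If $|\La|\ge1$ and $g$ is bounded, then $g$ is maximal if and only if $T_g$ is injective, \emph{i.\,e.} $\cG(g,\La)$ is $\ell^2$-linearly independent.

\begin{lem}\label{invariance}
\begin{enumerate}
\item If a bounded operator $T$ commutes with $\pi(\La)$, then $d(Tg,\La)\le d(g,\La)$.
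\item Let $S$ be unitary and $B\in SL_2(\R)$. Assume that $S\pi(\la)S^{-1}=c_\la\pi(B\la)$ with scalars $c_\la$, for all $\la\in\La$. Then $d(Sg,B\La)=d(g,\La)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The operator $T$ is $\cN$-linear and $H_{Tg}=\overline{TH_g}$.

(2) Since $B$ preserves $\sigma$, the map $\la\mapsto c_\la$ is a character. The unitary $e_\la\mapsto c_\la e_{B\la}$ therefore conjugates $u_\la$ to $c_\la u_{B\la}$. It induces a trace preserving isomorphism $\cN(\La,\sigma)\to\cN(B\La,\sigma)$, and $S$ intertwines the two module structures along it.
\end{proof}

Part (2) applies to $S=\pi(z)$ with $B=1$, to the Fourier transform, and to multiplication by $e^{icx^2}$ with $c\in\R$. It also applies to the dilation $Sf=w^{1/2}f(w\,\cdot)$ with $w>0$, for which $B$ is
\begin{equation}\label{dilation}
A_w(x,\omega):=(x/w,\ w\omega)\ .
\end{equation}

\subsection{Two maximal windows}

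We call a nonzero vector \emph{vertical} if it has the form $(0,\omega)$ and \emph{horizontal} if it has the form $(x,0)$. Suppose that $\La$ contains a vertical vector. Then the projection of $\La$ to the time axis is $\alpha\Z$ for some $\alpha>0$, which we call the \emph{time step} of $\La$. Furthermore $\La\cap(\{0\}\times\R)=\{0\}\times\beta\Z$ with $\alpha\beta=|\La|$.

\begin{lem}\label{models}
\begin{enumerate}
\item If $\re c>0$, then $e^{-cx^2}$ is maximal for every lattice.
\item If $\La$ contains a vertical vector and has time step $\alpha$, then the characteristic function of an interval of length $\alpha$ is maximal for $\La$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By Lemma \ref{invariance} (2) we may assume that $c=\pi$. The system $\cG(e^{-\pi x^2},\La)$ is complete if $|\La|\le1$ \cite{Pe,BBGK}, and it is a Riesz sequence if $|\La|>1$ \cite{SW}. In the second case the Gram matrix is invertible, so $d=1$.

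(2) The translates of the interval by $\alpha\Z$ tile $\R$. On each tile the system consists, up to unimodular constants, of exponentials with frequencies in a coset of $\beta\Z$. These are complete on the tile if $\alpha\beta\le1$. If $\alpha\beta>1$, they form a Riesz sequence with bounds independent of the tile.
\end{proof}

\section{A maximum principle for the dimension}\label{maximum}

\subsection{Regularized determinants}

For $0<\ep<1$ define
$$L_\ep(g,\La):=\tau\bigl(\log(1+\ep^{-1}\rho_g)\bigr)\ .$$
This is finite since $\tau(\rho_g)<\infty$. The dimension can be recovered from these functions.

\begin{lem}\label{recover}
It holds that
$$L_\ep(g,\La)\le d(g,\La)\log(1/\ep)+\|g\|^2\ ,\qquad \lim_{\ep\to0}\frac{L_\ep(g,\La)}{\log(1/\ep)}=d(g,\La)\ .$$
\end{lem}

\begin{proof}
For $s>0$ we have $0\le\log(1+s/\ep)\le\log(1/\ep)+s$, and $\log(1+s/\ep)/\log(1/\ep)$ tends to $1$. Integrate against the spectral distribution of $\rho_g$, and use \eqref{support} and dominated convergence.
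\end{proof}

Let $\mathbb D$ be the open unit disc. By an \emph{analytic disc} we mean a continuous map $F\colon\overline{\mathbb D}\to L^2(\R)$ that is holomorphic on $\mathbb D$.

\begin{lem}\label{determinant}
\begin{enumerate}
\item $|L_\ep(g,\La)-L_\ep(h,\La)|\le\ep^{-1/2}\|g-h\|$.
\item For every analytic disc $F$,
$$L_\ep(F(0),\La)\le\frac1{2\pi}\int_0^{2\pi}L_\ep(F(e^{i\theta}),\La)\,d\theta\ .$$
\item The function $(g,A)\mapsto L_\ep(g,A\Z^2)$ is continuous on $L^2(\R)\times GL_2(\R)$.
\end{enumerate}
\end{lem}

\begin{proof}
For bounded $g$ we have $L_\ep(g,\La)=\tau(\log(\ep+T_g^*T_g))-\log\ep$, where the trace is taken in $\cN'$. Recall that $\frac{d}{ds}\tau(\log Y_s)=\tau(Y_s^{-1}\dot Y_s)$ for a smooth path of positive invertible elements.

(1) Let $g,k$ be bounded and put $X=(\ep+T_g^*T_g)^{-1}$. Then
$$\frac{d}{ds}\Big|_{s=0}L_\ep(g+sk,\La)=2\re\tau(XT_g^*T_k)=2\re\langle k,T_gXe_0\rangle\ .$$
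Since $\|T_gX\|\le\sup_{r\ge0}r/(\ep+r^2)=1/(2\sqrt\ep)$, the derivative is at most $\ep^{-1/2}\|k\|$ in absolute value. This proves (1) for bounded vectors. For arbitrary $g$, it follows from \eqref{truncation} and monotone convergence that $p_ng\to g$ and $L_\ep(p_ng,\La)\to L_\ep(g,\La)$. Hence (1) holds in general.

(2) An analytic disc is the uniform limit of its Fej\'er polynomials. By (1) and the density of bounded vectors, we may assume that $F$ is a polynomial whose coefficients are bounded vectors. Put $T=T_{F(\zeta)}$, $T'=\partial_\zeta T$ and $X=(\ep+T^*T)^{-1}$. Then $\partial_\zeta\,\tau(\log(\ep+T^*T))=\tau(XT^*T')$, and therefore
\begin{align*}
\partial_{\bar\zeta}\partial_\zeta\,\tau(\log(\ep+T^*T))&=\tau(XT'^*T')-\tau(XT'^*TXT^*T')\\
&=\tau\bigl(X\cdot T'^*(1-TXT^*)T'\bigr)\ .
\end{align*}
Since $TXT^*\le1$, this is the trace of a product of two positive elements of $\cN'$, so it is nonnegative. Thus $\zeta\mapsto L_\ep(F(\zeta),\La)$ is subharmonic.

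(3) The constant in (1) does not depend on the lattice, so it suffices to prove continuity in $A$ for a fixed Schwartz function $g$. Index the Gram matrix $G_A$ of $\cG(g,A\Z^2)$ by $\Z^2$. Its entries $\langle\pi(An)g,\pi(Am)g\rangle$ are continuous in $A$, and they decay faster than any power of $|n-m|$, locally uniformly in $A$. Hence $\|G_A\|$ is locally bounded and each moment $\tau(G_A^k)$ is continuous in $A$. Now approximate $\log(1+s/\ep)$ by polynomials.
\end{proof}

\begin{cor}\label{lsc}
If $g_n\to g$ in $L^2(\R)$ and $\La_n\to\La$, then
$$d(g,\La)\le\liminf_{n\to\infty}d(g_n,\La_n)\ .$$
\end{cor}

\begin{proof}
By Lemma \ref{recover},
$$d(g,\La)=\sup_{0<\ep<1}\frac{L_\ep(g,\La)-\|g\|^2}{\log(1/\ep)}\ .$$
By Lemma \ref{determinant} (3) this is a supremum of continuous functions.
\end{proof}

\subsection{Holomorphic families and exponential weights}

\begin{prop}[Maximum principle]\label{maxprinciple}
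If $F$ is an analytic disc, then
$$d(F(e^{i\theta}),\La)\ge d(F(0),\La)\qquad\text{for almost every }\theta\ .$$
\end{prop}

\begin{proof}
Let $P$ be the orthogonal projection onto $H_{F(0)}$ and put $r=d(F(0))$. The projection $P$ commutes with $\pi(\La)$. For every $f\in L^2(\R)$ we have $d(Pf)\le d(f)$ by Lemma \ref{invariance} (1), and $d(Pf)\le r$ because $H_{Pf}\subset H_{F(0)}$.

Apply Lemma \ref{determinant} (2) to the analytic disc $PF$, and then Lemma \ref{recover}. This gives
$$L_\ep(F(0),\La)\le\log(1/\ep)\cdot\frac1{2\pi}\int_0^{2\pi}d(PF(e^{i\theta}))\,d\theta+\max\|F\|^2\ .$$
The integrand is measurable by Corollary \ref{lsc}. Dividing by $\log(1/\ep)$ and letting $\ep\to0$, we see that its mean value is at least $r$. Since it is everywhere at most $r$, it equals $r$ almost everywhere. The assertion follows from $d(F(e^{i\theta}))\ge d(PF(e^{i\theta}))$.
\end{proof}

\begin{theorem}\label{weights}
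Let $g\in L^2(\R)$ and $\zeta\in\C$ be such that $e^{\zeta x}g\in L^2(\R)$. Then, for every lattice $\La$,
$$d(e^{\zeta x}g,\La)\le d(g,\La)\ .$$
\end{theorem}

\begin{proof}
By Lemma \ref{invariance} (2), modulations do not change $d$. So we may assume that $\zeta=y$ is real and nonzero. We treat $y>0$, the other case being symmetric.

On the strip $0\le\re\xi\le y$ we have $|e^{\xi x}g|\le|g|+e^{yx}|g|$. Hence $\xi\mapsto e^{\xi x}g$ is continuous on the strip and holomorphic in its interior, as a map to $L^2(\R)$.

Let $0<y'<y$. Choose a conformal map $\phi$ from $\mathbb D$ onto the rectangle $\{0<\re\xi<y,\ |\im\xi|<1\}$ with $\phi(0)=y'$. It extends to a homeomorphism of the closures, so $F(\eta)=e^{\phi(\eta)x}g$ is an analytic disc. An arc of the unit circle of positive length is mapped by $\phi$ into the imaginary axis. On this arc $F$ is a modulation of $g$, so $d(F)=d(g)$ there. Proposition \ref{maxprinciple} gives $d(e^{y'x}g)\le d(g)$. Now let $y'\to y$ and use Corollary \ref{lsc}.
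\end{proof}

\section{Windows with a regular tail}\label{tails}

The next definition is a complex-valued version of the condition used in \cite{BKR}.

\begin{definition}\label{regular}
A function $g\in L^2(\R)$ has a \emph{regular tail} with \emph{endpoint} $b\in\R\cup\{\infty\}$ and \emph{scale} $w$ if the following holds. There are $x_0<b$, $\kappa\in\R$, a $C^2$-function $V\colon[x_0,b)\to\C$ and a $C^1$-function $w\colon[x_0,b)\to(0,\infty)$ such that, as $x\to b$,
$$g(x)=(1+o(1))e^{-V(x)}\ ,\qquad w(x)^2V''(x)\to1+i\kappa\ ,\qquad w'(x)\to0\ .$$
If $b<\infty$, we require in addition that $w(x)\to0$ and that $g$ vanishes on $(b,\infty)$.
\end{definition}

No condition is imposed on $g$ to the left of $x_0$. If $b=\infty$ and $V''\to c$ with $\re c>0$, one may take the constant scale $w=(\re c)^{-1/2}$.

Put $U=\re V$. After increasing $x_0$ we may and will assume that on $[x_0,b)$
\begin{equation}\label{normal}
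U''>0\ ,\qquad U'>0\ ,\qquad \tfrac12e^{-U}\le|g|\le2e^{-U}\ .
\end{equation}
Only the second inequality needs an explanation. If $b=\infty$, then $U'$ is positive somewhere because $g\in L^2(\R)$, and from there on by convexity. If $b<\infty$, then $w(x)=o(b-x)$. Thus $U''(x)\ge(b-x)^{-2}$ near $b$, and $U'\to\infty$.

\subsection{Gaussian limits}

\begin{lem}\label{gaussianlimit}
Let $g$ have a regular tail. For $t$ close to $b$ the function
$$g_t(u):=e^{V(t)+V'(t)w(t)u}\,g(t+w(t)u)$$
belongs to $L^2(\R)$, and $g_t\to e^{-(1+i\kappa)u^2/2}$ in $L^2(\R)$ as $t\to b$.
\end{lem}

\begin{proof}
We have $w(t)=o(t)$ if $b=\infty$, and $w(t)=o(b-t)$ if $b<\infty$. In both cases the points $t+w(t)u$ lie in $[x_0,b)$ for $t$ close to $b$ and tend to $b$, locally uniformly in $u$. Since $w'\to0$, it follows that $w(t+w(t)u)/w(t)\to1$ locally uniformly in $u$.

On $J_t=\{u\mid x_0\le t+w(t)u<b\}$ define
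$$\psi_t(u)=V(t+w(t)u)-V(t)-V'(t)w(t)u\ .$$
Then $\psi_t(0)=\psi_t'(0)=0$, and $\psi_t''\to1+i\kappa$ locally uniformly. Hence $g_t(u)\to e^{-(1+i\kappa)u^2/2}$ pointwise.

The function $\re\psi_t$ is convex and nonnegative, and $\re\psi_t(\pm1)\ge1/4$ for $t$ close to $b$. Therefore
\begin{equation}\label{domination}
|g_t(u)|\le2e^{(1-|u|)/4}\qquad\text{on }J_t\ .
\end{equation}
By dominated convergence, $g_t\one_{J_t}$ converges to the Gaussian in $L^2(\R)$. To the right of $J_t$ the function $g_t$ vanishes.

It remains to estimate $g_t$ to the left of $J_t$. For a set $E\subset\R$ let $M_t(E)$ be the integral of $|g_t|^2$ over $\{u\mid t+w(t)u\in E\}$. Thus
$$M_t(E)=\frac1{w(t)}\int_Ee^{2U(t)+2U'(t)(x-t)}|g(x)|^2\,dx\ .$$
Fix $x_1\in(x_0,b)$. The weight in this integral increases with $x$, so
$$M_t((-\infty,x_0])\le\frac{\|g\|^2}{\int_{x_0}^{x_1}|g|^2}\;M_t([x_0,x_1])\ .$$
The right hand side tends to $0$ by \eqref{domination}, because $(x_1-t)/w(t)\to-\infty$.
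\end{proof}

The rescaling in Lemma \ref{gaussianlimit} replaces $\La$ by $A_{w(t)}\La$, with $A_w$ as in \eqref{dilation}. To pass to the limit we need these lattices to stay in a compact set along a sequence. We recall the standard criterion.

\begin{lem}\label{recurrence}
If $\La$ contains no vertical vector, then $A_{w_n}\La$ converges to a lattice for some sequence $w_n\to0$. If $\La$ contains no horizontal vector, the same holds for some sequence $w_n\to\infty$.
\end{lem}

\begin{proof}
We prove the first assertion, the second being symmetric. Put $\eta=|\La|^{1/2}$. For each pair $\pm\la$ of primitive vectors of $\La$ let $O_\la=\{w>0\mid |A_w\la|<\eta\}$. These sets are open. They are pairwise disjoint, because two independent vectors of $A_w\La$ span a parallelogram of area at least $\eta^2$.

If they covered an interval $(0,w_0)$, then by connectedness one of them would contain it, and the corresponding $\la$ would be vertical. Hence there are $w_n\to0$ such that $A_{w_n}\La$ has no nonzero vector shorter than $\eta$. By Mahler's compactness theorem a subsequence converges.
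\end{proof}

\subsection{Lattices with a vertical vector}

If $\La$ contains a vertical vector, then the lattices $A_w\La$ leave every compact set as $w\to0$. On the other hand there are now additional symmetries. If $\alpha$ is the time step, then multiplication by a bounded $\alpha$-periodic function $m$ commutes with $\pi(\La)$. Lemma \ref{invariance} (1) and Theorem \ref{weights} give
\begin{equation}\label{periodic}
d(m\,e^{yx}g,\La)\le d(g,\La)\qquad\text{whenever }e^{yx}g\in L^2(\R)\ .
\end{equation}
We use this to degenerate $g$ to the characteristic function of an interval.

\begin{prop}\label{vertical}
Let $\La$ contain a vertical vector and have time step $\alpha$. Then $g\in L^2(\R)$ is maximal for $\La$ in each of the following situations.
\begin{enumerate}
\item The function $g$ has a regular tail with $b=\infty$ and $w\to0$.
\item For some $b\in\R$, the function $g$ vanishes on $(b,\infty)$ and is nonzero almost everywhere on $(b-\alpha,b)$.
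\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $t>x_0+\alpha$ and put
$$y=\frac{U(t+\alpha)-U(t)}{\alpha}>0\ ,\qquad W(x)=U(x)-yx\ ,\qquad K=\inf_{x\ge t-\alpha}U''(x)\ .$$
Since $w\to0$, we have $K\to\infty$ as $t\to\infty$. The function $W$ is strictly convex on $[x_0,\infty)$, and $W(t)=W(t+\alpha)$. Hence it decreases on $[x_0,t]$, it is at most $W(t)$ on $I=[t,t+\alpha)$, and it grows at least linearly at infinity. In particular $G:=e^{yx}g\in L^2(\R)$.

Let $m$ be the $\alpha$-periodic function that equals $1/G$ on $I$. By \eqref{normal} we have $|m|\le2e^{W(t)}$. We claim that $\|mG-\one_I\|\to0$ as $t\to\infty$.

The function $D(x)=W(x+\alpha)-W(x)$ increases on $[x_0,\infty)$. It satisfies $D(t)=0$, and $D'\ge\alpha K$ on $[t-\alpha,\infty)$. Let $x=t+u\in I$ and $j\ge1$. Then
$$W(x+j\alpha)-W(x)=\sum_{l=0}^{j-1}D(x+l\alpha)\ge\alpha Ku+(j-1)\alpha^2K\ ,$$
and, as long as $x-j\alpha\ge x_0$,
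$$W(x-j\alpha)-W(x)=-\sum_{l=1}^{j}D(x-l\alpha)\ge\alpha K(\alpha-u)+(j-1)\alpha^2K\ .$$
By \eqref{normal} we have $|(mG)(x\pm j\alpha)|\le4e^{W(x)-W(x\pm j\alpha)}$ at these points. Therefore
$$\int_{[x_0,\infty)\setminus I}|mG|^2\le\frac{16}{\alpha K}\sum_{j\ge0}e^{-2j\alpha^2K}\longrightarrow0\ .$$

Furthermore $W(t)-W(x_0)\le D(t-\alpha)\le-\alpha^2K$. Thus
$$\|mG\|_{L^2(-\infty,x_0)}\le2e^{W(t)+yx_0}\|g\|\le2e^{U(x_0)-\alpha^2K}\|g\|\longrightarrow0\ .$$
This proves the claim, since $mG=1$ on $I$.

So the translates $(mG)(\cdot+t)$ converge to $\one_{[0,\alpha)}$. Translations do not change $d$. By \eqref{periodic} and Corollary \ref{lsc} we get $d(\one_{[0,\alpha)})\le d(g)$, and Lemma \ref{models} (2) shows that $g$ is maximal.

(2) Put $I=[b-\alpha,b)$ and $E_\eta=\{x\in I\mid|g(x)|>\eta\}$ for $\eta>0$. For $y>0$ the function $G=e^{yx}g$ is square integrable. Let $m$ be the bounded $\alpha$-periodic function that equals $1/G$ on $E_\eta$ and $0$ on $I\setminus E_\eta$. For $x\in I$ and $j\ge1$,
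$$|(mG)(x-j\alpha)|\le\eta^{-1}e^{-j\alpha y}|g(x-j\alpha)|\ .$$
Hence $\|mG-\one_{E_\eta}\|\le\eta^{-1}e^{-\alpha y}\|g\|$. Let first $y\to\infty$ and then $\eta\to0$. By \eqref{periodic} and Corollary \ref{lsc} we obtain $d(\one_I)\le d(g)$, and we conclude as before.
\end{proof}

\subsection{The completeness theorem}

\begin{theorem}\label{tail}
Let $g\in L^2(\R)$ have a regular tail with endpoint $b$ and scale $w$. Then $g$ is maximal for $\La$ in each of the following cases.
\begin{enumerate}
\item $b=\infty$, the scale does not tend to $\infty$, and $\La$ is arbitrary.
\item $b=\infty$, the scale tends to $\infty$, and $\La$ contains no horizontal vector.
\item $b<\infty$ and $\La$ contains no vertical vector.
\end{enumerate}
In these cases $\cG(g,\La)$ is complete if and only if $|\La|\le1$.
\end{theorem}

\begin{proof}
Suppose first that there is a sequence $t_n\to b$ such that $A_{w(t_n)}\La$ converges to a lattice $\La_\infty$. Then $|\La_\infty|=|\La|$. Up to a nonzero constant, the function $g_t$ of Lemma \ref{gaussianlimit} arises from $e^{V'(t)x}g$ by a translation and a dilation by $w(t)$. Lemma \ref{invariance} (2) and Theorem \ref{weights} give
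$$d(g_t,A_{w(t)}\La)=d(e^{V'(t)x}g,\La)\le d(g,\La)\ .$$
By Lemma \ref{models} (1), Lemma \ref{gaussianlimit} and Corollary \ref{lsc},
$$\min(1,|\La|)=d(e^{-(1+i\kappa)u^2/2},\La_\infty)\le\liminf_{n\to\infty}d(g_{t_n},A_{w(t_n)}\La)\le d(g,\La)\ .$$
So $g$ is maximal.

Such a sequence exists if $w(t)$ has a limit point in $(0,\infty)$ as $t\to b$. Otherwise, by continuity, either $w\to0$ or $w\to\infty$, and $w$ then takes all sufficiently small, respectively all sufficiently large, values. Lemma \ref{recurrence} provides the sequence if $w\to0$ and $\La$ has no vertical vector, and also if $w\to\infty$ and $\La$ has no horizontal vector.

The only situation left is case (1) with $w\to0$ and a lattice containing a vertical vector. This is Proposition \ref{vertical} (1).
\end{proof}

By Lemma \ref{invariance} (2) the theorem has analogues for a tail at the left end and for a tail of $\hat g$. In the latter case the two axes are interchanged.

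\section{Applications}\label{applications}

We first answer the question of Gr\"ochenig, Haimi and Romero, for a class that contains both of their families. Exponential sums may oscillate, so the window need not have a regular tail. For this reason we apply exponential weights twice, once in time and once in frequency.

\begin{theorem}\label{GHR}
Let $\re\gamma>0$ and
$$g(x)=R(x)e^{-\gamma x^2}\ ,\qquad R(x)=\sum_{j=1}^nr_j(x)e^{\nu_jx}\ ,$$
where $n\ge1$, the $\nu_j\in\C$ are distinct, and the $r_j$ are nonzero rational functions without real poles. Then $g$ is maximal for every lattice $\La\subset\R^2$. In particular $\cG(g,\La)$ is complete in $L^2(\R)$ if and only if $|\La|\le1$.
\end{theorem}

\begin{proof}
We have $r_j(x)\sim c_jx^{k_j}$ as $x\to\infty$, with $c_j\ne0$ and $k_j\in\Z$. Let $\mu=\max_j\re\nu_j$, let $k$ be the largest $k_j$ among the indices with $\re\nu_j=\mu$, and put
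$$J=\{j\mid\re\nu_j=\mu,\ k_j=k\}\ .$$
For $t\ge1$ define
$$h_t(u)=t^{-k}e^{-\mu t}R(u+t)e^{-\gamma u^2}\ .$$
This is a constant multiple of a translate of $e^{2\gamma tx}g$. Hence $d(h_t,\La)\le d(g,\La)$ by Theorem \ref{weights}.

Since $r_j$ has no real poles,
$$|r_j(u+t)|\le C(1+|u+t|)^{k_j}\le C(1+t)^{k_j}(1+|u|)^{|k_j|}\ .$$
It follows that $|h_t(u)|\le C'e^{C'|u|-\re\gamma\,u^2}$, with $C'$ independent of $t\ge1$. By Dirichlet's approximation theorem there are $t_l\to\infty$ with $e^{it_l\im\nu_j}\to1$ for all $j$. By dominated convergence $h_{t_l}$ tends in $L^2(\R)$ to
$$h(u)=e^{-\gamma u^2}\sum_{j\in J}c_je^{\nu_ju}\ .$$
Thus $d(h,\La)\le d(g,\La)$ by Corollary \ref{lsc}, and it remains to show that $h$ is maximal.

The Fourier transform of $h$ is
$$\hat h(\xi)=e^{-\pi^2\xi^2/\gamma}\sum_{j\in J}c_j'\,e^{-\pi i\nu_j\xi/\gamma}\ ,\qquad c_j'=c_j\sqrt{\pi/\gamma}\;e^{\nu_j^2/4\gamma}\neq0\ .$$
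For $j\in J$ write $\nu_j=\mu+i\eta_j$. The real numbers $\eta_j$ are distinct, and
$$\re(-\pi i\nu_j/\gamma)=\re(-\pi i\mu/\gamma)+\pi\eta_j\re(1/\gamma)\ .$$
Since $\re(1/\gamma)>0$, a single term of the sum dominates as $\xi\to\infty$. Hence $\hat h=(1+o(1))e^{-V}$ for a quadratic polynomial $V$ with $V''=2\pi^2/\gamma$. So $\hat h$ has a regular tail with constant scale, and it is maximal for every lattice by Theorem \ref{tail} (1). By Lemma \ref{invariance} (2) the same is true of $h$.
\end{proof}

The following windows are covered directly by Theorem \ref{tail}.

\begin{cor}\label{examples}
Each of the following windows generates a complete Gabor system on every lattice of covolume at most $1$.
\begin{enumerate}
\item Any $g\in L^2(\R)$ that agrees on some half-line $[x_0,\infty)$, $x_0>0$, with $x^pe^{-cx^a}$, where $p\in\R$, $c>0$ and $a\ge2$.
\item Any totally positive function with a Gaussian factor, \emph{i.\,e.} any $g$ with
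$$\hat g(\xi)=Ce^{-\gamma\xi^2+2\pi i\nu\xi}\prod_j\frac{e^{2\pi i\delta_j\xi}}{1+2\pi i\delta_j\xi}\ ,$$
where $C,\gamma>0$, $\nu,\delta_j\in\R$ and $\sum_j\delta_j^2<\infty$.
\end{enumerate}
For $1<a<2$ the windows in (1) generate a complete system on every lattice of covolume at most $1$ that contains no horizontal vector.
\end{cor}

\begin{proof}
In (1) take $V=cx^a-p\log x$ and $w=(ca(a-1))^{-1/2}x^{1-a/2}$. Then $w^2V''\to1$ and $w'\to0$. The scale is bounded if $a\ge2$ and tends to $\infty$ if $1<a<2$.

In (2) we have $\hat g=e^{-V}$ with
$$V''(\xi)=2\gamma+\sum_j\frac{4\pi^2\delta_j^2}{(1+2\pi i\delta_j\xi)^2}\ .$$
By dominated convergence this tends to $2\gamma$. Apply Theorem \ref{tail} (1) to $\hat g$.
\end{proof}

For compactly supported windows the support gives an obstruction on some lattices. For windows with a regular tail it is the only one.

\begin{cor}\label{bump}
Let $g\in L^2(\R)$ vanish outside a bounded interval $(a,b)$, be nonzero almost everywhere inside it, and have a regular tail with endpoint $b$. Let $|\La|\le1$. Then $\cG(g,\La)$ is incomplete if and only if $\La$ contains a vertical vector and has time step $\alpha>b-a$.
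\end{cor}

\begin{proof}
If $\La$ contains no vertical vector, apply Theorem \ref{tail} (3). If it contains one and $\alpha\le b-a$, apply Proposition \ref{vertical} (2). If $\alpha>b-a$, then all elements of $\cG(g,\La)$ vanish on $(b,a+\alpha)$.
\end{proof}

This applies to the standard bump function $\exp(-1/(1-x^2))\one_{(-1,1)}$, with $w(x)=(1-x)^{3/2}$.

\section{Windows of exponential decay}\label{decay}

The analysis in \cite{GHR} takes place in the class of windows $g$ such that $g$ and $\hat g$ decay exponentially. We show that membership in this class does not imply completeness, so some hypothesis on the form of the tail is needed. The construction combines Rieffel's projections with the usual Combes--Thomas argument.

\begin{prop}\label{counterexample}
Let $\La$ be a lattice whose density $\theta=|\La|^{-1}$ is greater than $1$ and is not an integer. Then there is a window $g\ne0$ such that $g$ and $\hat g$ decay exponentially and $\cG(g,\La)$ is incomplete.
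\end{prop}

\begin{proof}
The adjoint lattice $\La^\circ=\theta\La$ has covolume $\theta$, and $\pi(\La^\circ)$ commutes with $\pi(\La)$. By Lemma \ref{models} (1), the Gaussian $\varphi=e^{-\pi x^2}$ generates a copy of the regular module of $\cN(\La^\circ,\sigma)$. Hence this algebra acts faithfully on $L^2(\R)$, and we identify it with its image.

The $C^*$-algebra generated by $\pi(\La^\circ)$ has two unitary generators that commute up to the factor $e^{\pm2\pi i\theta}\neq1$. Rieffel's construction \cite[\S 1]{Ri2} works for every such angle, rational or not, and yields a projection $p\ne0,1$ in this algebra. Choose a selfadjoint finite sum $q=\sum_{\la\in\La^\circ}q_\la\pi(\la)$ with $\|q-p\|<1/4$. The spectrum of $q$ lies within distance $1/4$ of $\{0,1\}$. The spectral projection $P$ for the part near $1$ satisfies $\|P-p\|<1/2$, so $P\ne0,1$.

For $z\in\C^2$ put $q_z=\sum_\la e^{iz\cdot\la}q_\la\pi(\la)$. For real $z$ this is the conjugate of $q$ by a time-frequency shift. Choose $\eta>0$ such that $\|q_z-q_{\re z}\|\le1/8$ whenever $|\im z|\le\eta$. Then
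$$P_z=\frac1{2\pi i}\oint_{|\zeta-1|=1/2}(\zeta-q_z)^{-1}\,d\zeta$$
is bounded on this tube and holomorphic in its interior.

Put $P_\la=\tau(P\pi(\la)^*)$. For real $z$ we have $\tau(P_z\pi(\la)^*)=e^{iz\cdot\la}P_\la$, and by analytic continuation this holds on the whole tube. Hence $|P_\la|\le Ce^{-\eta|\la|}$.

Now let
$$g=P\varphi=\sum_{\la\in\La^\circ}P_\la\,\pi(\la)\varphi\ .$$
The bound on the coefficients shows that $g$ and $\hat g$ decay exponentially. Since $\cG(\varphi,\La)$ is complete and $P$ commutes with $\pi(\La)$, the closed span of $\cG(g,\La)$ is the range of $P$. This range is neither $0$ nor $L^2(\R)$.
\end{proof}

Our method leaves two cases undecided. In the first, the rescaled lattices leave every compact set, and we have no analogue of Proposition \ref{vertical}. In the second, the limit of the weighted windows is not a Gaussian.

\begin{que}
\begin{enumerate}
\item Let $1<a<2$. Is $\cG(e^{-|x|^a},\La)$ complete for every lattice of covolume at most $1$ that contains a horizontal vector?
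\item Is the one-sided exponential $e^{-x}\one_{(0,\infty)}$ maximal for every lattice?
\end{enumerate}
\end{que}

\end{document}
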